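\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\Pf}{\mathop{\rm Pf}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\begin{document}

\begin{center}
{\Large \bf The vacuum-vacuum amplitudes of the mirror in two-dimensional and
of the charge in four-dimensional space-time for an arbitrary number of
emitted quanta}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The symmetry between an accelerated mirror in 1+1 space and an accelerated
charge in 3+1 space equates their spectra exactly. It equates their
vacuum-vacuum amplitudes $e^{iW}$ only when the mean number of created pairs is
small. We compare the moduli of the amplitudes without this restriction. For
any velocities and any number of quanta, the actions $W^F$, $W^B$ of the Fermi
and Bose mirrors and the action $W^0$ of the unit scalar charge are shown to
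satisfy $\im W^0\leqslant\im W^F=\frac12\im W^B\leqslant\frac{\pi^2}{4}\im W^0$.
The new part, the last inequality, is the end point of a bound on the whole
generating function of the number of Fermi pairs. The same bound shows that the
variance of this number is at least one third of its mean. The constant
$\pi^2/4$ cannot be lowered below $\pi^2/6$. We also find an explicit double
integral $J$ along the trajectory such that
$J\leqslant 2\im W^F\leqslant\frac{\pi^2}{3}J$, and here both constants are the
best possible. No such comparison holds for the electric charge, whose $\im W$
can exceed that of the Bose mirror by any factor. Thus at strong radiation the
vacuum decay for both mirrors is governed by the scalar charge. The results also
give two-sided bounds, with absolute constants, for the Loewner energy in terms
of the welding map alone.
\end{abstract}

\section{Introduction}

A mirror accelerated in 1+1 space creates pairs of massless quanta and is the
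simplest model of particle production by a collapsing body \cite{FD}. Its
radiation has the same spectrum as that of a point charge which follows the same
trajectory in 3+1 space \cite{NR,R98}. Let the trajectory be $v=f(u)$, where
$u=t-x$, $v=t+x$. Its rapidity is $\eta=\frac12\ln f'$ and its proper time is
$d\tau=\sqrt{du\,dv}$. The Bogoliubov coefficients of the Bose and Fermi fields
are
\begin{equation}\label{beta}
\beta^{B*}_{\omega'\omega}=\sqrt{\frac{\omega'}{\omega}}\int dv\,
e^{i\omega u+i\omega'v},\qquad
\beta^{F*}_{\omega'\omega}=\int d\tau\,e^{i\omega u+i\omega'v}.
\end{equation}
Frequencies are summed with the measure $d\omega/2\pi$. We put $e^2=1$ in
Heaviside units and denote by $N_1$ and $N_0$ the mean numbers of photons and
scalar quanta emitted by the electric and the scalar charge. The coincidence of
the spectra gives
\begin{equation}\label{means}
\tr(\beta^+\beta)^B=N_1,\qquad \tr(\beta^+\beta)^F=N_0 .
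\end{equation}

The quanta of a classical charge obey the Poisson law. The pairs created by the
mirror interfere with each other. Accordingly, for fields whose particles differ
from their antiparticles, the vacuum-vacuum amplitudes $e^{iW}$ of the charges
and mirrors have \cite{DW,R03}
\begin{equation}\label{actions}
2\im W^{1,0}=N_{1,0},\qquad
\Gamma^{B,F}\equiv2\im W^{B,F}=\pm\tr\ln(1\pm\beta^+\beta)^{B,F}.
\end{equation}
Ritus \cite{R03} assumed $\tr\beta^+\beta\ll1$, kept the first term of the
logarithm, and obtained the coincidence $\im W^{B,F}=\im W^{1,0}$. Outside this
approximation (\ref{actions}) gives at once only $\Gamma^F\geqslant N_0$ and
$\Gamma^B\leqslant N_1$. For a general Bogoliubov transformation there is no
bound in the other direction. One Fermi mode filled with probability close to 1
makes $\Gamma^F$ arbitrarily large, while the mean number stays below 1. The
later work on the symmetry known to us \cite{R05,IGD,GIZ} concerns the spectra,
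the energies, the mean numbers, or the amplitudes in the same approximation.

The determinants in (\ref{actions}) have also been studied in conformal
geometry. There $f$ is a welding map, and $12\Gamma^B=24\Gamma^F$ is its
universal Liouville action, or Loewner energy, $I$ \cite{TT,Wang,FVW,MW}.
Mesikepp and Yang \cite{MY} compared $I$ with Sobolev norms of $\ln f'$. Martino
and Wang \cite{MW} compared it with the M\"obius energy of the welded plane
curve. In both two-sided comparisons the constants involve the quasiconformal
distortion of the map, so they are not uniform over trajectories.

In the present paper we obtain uniform comparisons. They hold for all admissible
trajectories, which are defined in Section 2; no bound is imposed on the
velocity or on the number of quanta. The main one is
\begin{equation}\label{main}
e^{-N_0\arcsin^2\sqrt{\varepsilon}}\;\leqslant\;
\det(1-\varepsilon\beta^+\beta)^F\;\leqslant\;e^{-\varepsilon N_0},
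\qquad 0\leqslant\varepsilon\leqslant1 .
\end{equation}
At $\varepsilon=1$, together with the known equality $\Gamma^B=2\Gamma^F$, it
gives
\begin{equation}\label{amp}
\im W^0\;\leqslant\;\im W^F=\tfrac12\im W^B\;\leqslant\;\frac{\pi^2}{4}\im W^0 .
\end{equation}
For the second comparison, let $s=\sqrt{\Delta u\,\Delta v}$ be the interval
between the points $\tau,\tau'$ of the trajectory. Let
$\bar\eta=\frac12\ln(\Delta v/\Delta u)$ be the rapidity of the chord joining
them, and put $\chi=\eta(\tau)+\eta(\tau')-2\bar\eta$. Then
\begin{equation}\label{sharp}
J\leqslant\Gamma^F\leqslant\frac{\pi^2}{3}J,\qquad
J=\frac1{8\pi^2}\iint\frac{d\tau\,d\tau'}{s^2}\,
\frac{\sinh^2\chi}{\cosh\chi},
\end{equation}
and neither constant can be improved.

In Section 2 we fix the class of trajectories, state the results taken from the
literature, and express $\beta^F$ through two Hilbert transforms. In Section 3
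the trajectory is replaced by a finite set of points, and an inequality between
a determinant and a sum over pairings is found. Its continuum limit, computed in
Section 4, is (\ref{main}). Section 5 contains the proof of (\ref{sharp}). In
Section 6 a sudden change of velocity is used to test the constants and to show
that $\im W^1/\im W^B$ is unbounded. In the Conclusion we collect the
consequences and say what remains open. The Appendix contains two algebraic
identities and the passage from smooth to admissible trajectories.

\section{The coefficient $\beta^F$ and the two Hilbert transforms of the
trajectory}

The substitution $u=\tan(\varphi/2)$, $v=\tan(\Phi/2)$ turns the trajectory into
a map $\Phi(\varphi)$ of the circle, with $\Phi(\pm\pi)=\pm\pi$ and
$\Phi(\varphi+2\pi)=\Phi(\varphi)+2\pi$. We call the trajectory {\it smooth} if
$\Phi$ is a $C^\infty$ diffeomorphism. We call it {\it admissible} if $\Phi$ is
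an absolutely continuous homeomorphism with $\ln\Phi'\in H^{1/2}$. This is the
Weil--Petersson class \cite{Shen}. Among quasisymmetric maps it is exactly the
class with $N_1<\infty$ \cite{TT,FVW}. It contains every motion whose
acceleration is bounded, lasts a finite time, and restores the initial velocity,
because $\Phi'$ is then a Lipschitz function.

We use the following known facts. For an admissible trajectory there are
conformal maps $w_+$ and $w_-$ of the upper and lower half-planes onto the two
sides of a curve through infinity. They fix infinity and satisfy
\begin{equation}\label{weld}
w_+(u)=w_-(f(u)).
\end{equation}
For a smooth trajectory $\ln w'_\pm$ are smooth up to the boundary, infinity
included. The Loewner energy is \cite{Wang}
\begin{equation}\label{loewner}
I=\frac1\pi\int_{\im\zeta>0}\left|\frac{w_+''}{w_+'}\right|^2d^2\zeta+
\frac1\pi\int_{\im\zeta<0}\left|\frac{w_-''}{w_-'}\right|^2d^2\zeta ,
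\end{equation}
and
\begin{equation}\label{known}
\Gamma^B=\frac{I}{12},\qquad \Gamma^F=\frac{I}{24}.
\end{equation}
The first equality follows from the results of Takhtajan and Teo \cite{TT} and
is stated in this form by Fan, Viklund and Wang \cite{FVW}. The second is
Theorem 3.14 together with Lemma 3.12 of \cite{MW}. These facts are not needed
for the proof of (\ref{main}) for smooth trajectories.

From here to the end of Section 6 the trajectory is smooth. The results are
extended to admissible trajectories in the Appendix.

By (\ref{beta}), $\beta^{F*}_{\omega'\omega}$ is the scalar product in
$L^2(d\tau)$ of the waves $\sqrt{\dot u}\,e^{-i\omega u}$ and
$\sqrt{\dot v}\,e^{i\omega'v}$. Let $P_u$ and $P_v$ project on the positive
frequencies with respect to $u$ and $v$. The nonzero eigenvalues $\lambda_j$ of
$(\beta^+\beta)^F$ are then those of $P_u(1-P_v)P_u$. We have
$P_{u,v}=\frac12(1-iH_{u,v})$, where $H_{u,v}$ are the Hilbert transforms in $u$
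and $v$. In $L^2(d\varphi)$ they have the principal value kernels $h_{u,v}/\pi$,
\begin{equation}\label{kernels}
h_u=\frac1{2\sin\frac12(\varphi-\varphi')},\qquad
h_v=\frac{\sqrt{\Phi'(\varphi)\Phi'(\varphi')}}
{2\sin\frac12(\Phi(\varphi)-\Phi(\varphi'))}.
\end{equation}
Both operators are real and antisymmetric, and $H_u^2=H_v^2=-1$. In the basis
$e^{ir\varphi}/\sqrt{2\pi}$ with half-integer $r$, the operator $H_u$ has the
eigenvalues $-i\,{\rm sgn}\,r$.

The ratio $h_v/h_u$ is smooth, periodic, symmetric, and equal to 1 on the
diagonal. Hence $k=h_v-h_u$ is smooth and antiperiodic, it vanishes on the
diagonal, and $q=h_uk$ is smooth and periodic. The operator $K=H_v-H_u$ has the
kernel $k/\pi$ and is of trace class. Further,
$$
-\tfrac14K^2=(P_u-P_v)^2=P_u(1-P_v)P_u+(1-P_u)P_v(1-P_u).
$$
The two terms act in orthogonal subspaces and are complex conjugates of each
other. So the nonzero eigenvalues of $-\frac14K^2$ are the $\lambda_j$, each
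taken twice, and
\begin{equation}\label{N0}
N_0=-\frac18\tr K^2=\frac1{8\pi^2}\iint k^2\,d\varphi\,d\varphi' .
\end{equation}

The operator $T=-H_uH_v=1-H_uK$ is orthogonal, and $T+T^t=2+K^2$, where $t$
denotes the transpose. This has two consequences. First,
$\tr H_uK=\frac12\tr(2-T-T^t)=4N_0$, that is,
\begin{equation}\label{qint}
\iint q\,d\varphi\,d\varphi'=-4\pi^2N_0 .
\end{equation}
Second, for real $c$ the operator $Y=1-cH_uK=1-c+cT$ satisfies
$Y^tY=1+c(1-c)K^2$. Taking $c=z^2/(1+z^2)$, we get
\begin{equation}\label{detY}
\left|\det\left(1-\frac{z^2}{1+z^2}H_uK\right)\right|=
\prod_j(1-\varepsilon\lambda_j),\qquad \varepsilon=\frac{4z^2}{(1+z^2)^2}.
\end{equation}
When $z$ runs from 0 to 1, so does $\varepsilon$, and
$\arcsin\sqrt\varepsilon=2\arctan z$.

\section{Pfaffians and sums over pairings on the discretized trajectory}

Take an even number $n$ of points $\varphi_j=-\pi+(j-\frac12)\delta$, where
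$\delta=2\pi/n$. Define antisymmetric matrices with zero diagonal by
\begin{equation}\label{AC}
A_{ij}=\frac\delta\pi\,h_u(\varphi_i,\varphi_j),\qquad
C_{ij}=\frac\delta\pi\,h_v(\varphi_i,\varphi_j),\qquad i\ne j .
\end{equation}
Both have the Cauchy form $g_ig_j/(\xi_i-\xi_j)$ with positive $g_i$ and
increasing $\xi_i$. For $A$ the $\xi_i$ are the coordinates $u$ of the points,
and for $C$ they are the coordinates $v$.

Let $A_S$ be the submatrix whose rows and columns belong to the set $S$. We need
two known identities, and short proofs of both are given in the Appendix. The
first is a form of the Pfaffian summation formula \cite{St} and holds for any
antisymmetric matrices:
\begin{equation}\label{pfsum}
\det(1-z^2AC)=\Bigl(\sum_{|S|\ {\rm even}}z^{|S|}\Pf A_S\,\Pf C_S\Bigr)^2 .
\end{equation}
The second holds for matrices of the Cauchy form. It is familiar from the
bosonization of the Ising model \cite{DSZ}; see \cite{IKO} for related
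identities. It reads
\begin{equation}\label{haf}
(\Pf A_S)^2=\det A_S=\sum_{M\ {\rm on}\ S}\ \prod_{(ij)\in M}A_{ij}^2 ,
\end{equation}
where $M$ runs over all partitions of $S$ into pairs.

By (\ref{haf}), the Pfaffian of a Cauchy matrix of even order never vanishes.
The set of positive $g_i$ and increasing $\xi_i$ is connected. Therefore
$\Pf A_S$ and $\Pf C_S$ have the same sign, and the Schwarz inequality gives
\begin{equation}\label{key}
\Pf A_S\,\Pf C_S=\Bigl(\sum_M\prod A_{ij}^2\Bigr)^{1/2}
\Bigl(\sum_M\prod C_{ij}^2\Bigr)^{1/2}\geqslant
\sum_{M\ {\rm on}\ S}\ \prod_{(ij)\in M}A_{ij}C_{ij}.
\end{equation}
This is the step which distinguishes the mirror from a general Bogoliubov
transformation. All the products $A_{ij}C_{ij}$ are positive, because the points
of a timelike trajectory have the same order in $u$ and in $v$.

Summing (\ref{key}) over $S$ and using $\det(1-z^2A^2)=\det(1+zA)^2$, we obtain
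\begin{equation}\label{finite}
\frac{\det(1-z^2AC)}{\det(1-z^2A^2)}\geqslant R_n^2,\qquad
R_n=\frac1{\det(1+zA)}\sum_M\prod_{(ij)\in M}z^2A_{ij}C_{ij}.
\end{equation}
Here $M$ runs over all collections of disjoint pairs of points, including the
empty one.

To bring $R_n$ to a convenient form, write
$$
z^2A_{ij}C_{ij}=z^2A_{ij}^2+d_{ij},\qquad
d_{ij}=(z\delta/\pi)^2\,q(\varphi_i,\varphi_j),
$$
and expand the products. Fix the pairs which carry a factor $d_{ij}$, and let
$S$ be the set of their points. By (\ref{haf}), the sum over the remaining pairs
is the principal minor of $1+zA$ on the complement of $S$. By Jacobi's formula
this minor equals $\det(1+zA)\det G_S$, where $G=(1+zA)^{-1}$. Hence
\begin{equation}\label{series}
R_n=\sum_{p\geqslant0}\frac1{2^pp!}\sum_{i_1,\ldots,i_{2p}}
d_{i_1i_2}\cdots d_{i_{2p-1}i_{2p}}\,
\det\bigl(G_{i_\mu i_\nu}\bigr)_{\mu,\nu=1}^{2p}.
\end{equation}
The indices may be summed independently, since the determinant vanishes when two
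of them coincide.

\section{The continuum limit and the vacuum-vacuum amplitude}

The vectors $e_r=(e^{ir\varphi_j}/\sqrt n)_{j=1}^n$, with half-integer $r$ and
$|r|<n/2$, form an orthonormal basis of eigenvectors of $A$. Indeed, for $r>0$
the eigenvalue is
$$
\frac1n\sum_{m=1}^{n-1}\frac{e^{-irm\delta}}{\sin(m\delta/2)}=
-\frac in\sum_{m=1}^{n-1}\ \sum_{|l|<r}e^{ilm\delta}=-\frac in\,(n-2r),
$$
where $l$ is an integer and the real part cancels under $m\to n-m$. Thus
\begin{equation}\label{eig}
Ae_r=-i\kappa_re_r,\qquad \kappa_r={\rm sgn}\,r-\frac{2r}n .
\end{equation}
For fixed $r$ we have $\kappa_r\to{\rm sgn}\,r$ as $n\to\infty$. Taken together,
the numbers $\kappa_r$ fill the interval $(-1,1)$ uniformly. The first property
determines the limit of the left side of (\ref{finite}), and the second that of
the right side.

The left side equals
$$
\det\bigl(1-z^2(1-z^2A^2)^{-1}A\,(C-A)\bigr).
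$$
Let $K_{rr'}$ be the Fourier matrix of $K$. Its elements are absolutely
summable, because $k$ is smooth. We have
$C-A=\sum_{r,r'}K_{rr'}e_re_{r'}^+$, where the sum runs over all half-integers
and $e_{r+n}=-e_r$. Regard the matrix of $C-A$ in the basis $e_r$ as an infinite
matrix, extended by zeros. The sum of the moduli of the differences between its
elements and $K_{rr'}$ is at most
$$
2\sum_{\max(|r|,|r'|)>n/2}|K_{rr'}|\to0 .
$$
So $C-A\to K$ in the trace norm. The diagonal factor $z^2(1-z^2A^2)^{-1}A$ is
uniformly bounded and, by (\ref{eig}), tends strongly to $z^2H_u/(1+z^2)$. The
product therefore converges in the trace norm. The left side of (\ref{finite})
is nonnegative, so (\ref{detY}) gives
\begin{equation}\label{leftlim}
\lim_{n\to\infty}\frac{\det(1-z^2AC)}{\det(1-z^2A^2)}=
\prod_j(1-\varepsilon\lambda_j).
\end{equation}

Now consider the series (\ref{series}). Since $A$ is real and antisymmetric,
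$\|G\|\leqslant1$. All elements of $G$ and all the determinants in
(\ref{series}) are then at most 1 in modulus. The $p$-th term of the series is
bounded by $(2z^2\max|q|)^p/p!$, uniformly in $n$, and the limit may be taken
term by term.

The diagonal elements of $G$ are all equal, and
\begin{equation}\label{diag}
G_{jj}=\frac1n\sum_r\frac1{1-iz\kappa_r}\;\to\;
\int_0^1\frac{d\kappa}{1+z^2\kappa^2}=\frac{\arctan z}{z}.
\end{equation}
The inequality $\sum_j|G_{ij}|^2\leqslant1$ shows that the mean of $|G_{ij}|$
over all $i,j$ is at most $n^{-1/2}$. In the expansion of the determinant, every
permutation other than the identity contains a factor $G_{i_\mu i_\nu}$ with
$\mu\ne\nu$. At fixed $p$ these permutations therefore contribute
$O(n^{-1/2})$. The identity permutation gives a product of $p$ Riemann sums.
Using (\ref{qint}), we find
\begin{equation}\label{rightlim}
\lim_{n\to\infty}R_n=\exp\left(\frac{\arctan^2z}{2\pi^2}
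\iint q\,d\varphi\,d\varphi'\right)=e^{-2N_0\arctan^2z}.
\end{equation}

Substitution of (\ref{leftlim}) and (\ref{rightlim}) into (\ref{finite}) gives
\begin{equation}\label{proved}
\prod_j(1-\varepsilon\lambda_j)\geqslant e^{-4N_0\arctan^2z}=
e^{-N_0\arcsin^2\sqrt\varepsilon}.
\end{equation}
This is the left inequality in (\ref{main}). The right one follows from
$1-x\leqslant e^{-x}$. At $\varepsilon=1$ we have
$N_0\leqslant\Gamma^F\leqslant\frac{\pi^2}4N_0$, and (\ref{amp}) follows from
(\ref{actions}) and (\ref{known}).

The parameter $\varepsilon$ has a direct meaning. In the basis which
diagonalizes $\beta^+\beta$, the Fermi pairs are created independently, with the
probabilities $\lambda_j$. So the product in (\ref{proved}) is the generating
function $\langle(1-\varepsilon)^{\cal N}\rangle$ of their number ${\cal N}$. It
is the probability that a counter of efficiency $\varepsilon$ registers no pair.
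For the scalar charge the same probability is $e^{-\varepsilon N_0}$.

Since $\arcsin^2\sqrt\varepsilon=\varepsilon+\varepsilon^2/3+\ldots$, the terms
of order $\varepsilon^2$ in the logarithm of (\ref{proved}) give
$\sum\lambda_j^2\leqslant\frac23N_0$. The variance of ${\cal N}$ is
$\sum\lambda_j(1-\lambda_j)$, and hence
\begin{equation}\label{fano}
\tfrac13N_0\leqslant\langle{\cal N}^2\rangle-\langle{\cal N}\rangle^2
\leqslant N_0 .
\end{equation}
The fraction $1/3$ and the function on the right of (\ref{proved}) are known in
mesoscopic physics as the shot noise factor \cite{BB} and the generating
function \cite{LLY} of a disordered wire. Here they appear as bounds valid for
every individual trajectory.

\section{The bilocal functional $J$ and the welding of two half-planes}

Introduce the densities
\begin{equation}\label{ab}
a=\frac1{(u-u')^2},\qquad b=\frac{f'(u)f'(u')}{(f(u)-f(u'))^2}.
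\end{equation}
Since $du=e^{-\eta}d\tau$ and $|\Delta u|=se^{-\bar\eta}$, and similarly for $v$
with the opposite signs,
$$
a\,du\,du'=e^{-\chi}\,\frac{d\tau\,d\tau'}{s^2},\qquad
b\,du\,du'=e^{\chi}\,\frac{d\tau\,d\tau'}{s^2}.
$$
The formulae (\ref{N0}) and (\ref{sharp}) take the form
\begin{equation}\label{NJ}
N_0=\frac1{8\pi^2}\iint(\sqrt a-\sqrt b)^2\,du\,du',\qquad
J=\frac1{16\pi^2}\iint\frac{(a-b)^2}{a+b}\,du\,du' .
\end{equation}
These are the squared Hellinger and Le Cam distances between $a$ and $b$, up to
factors. The ratio of the integrand of $J$ to that of $N_0$ is
$(\cosh\chi+1)/(2\cosh\chi)$. Therefore
\begin{equation}\label{JN}
\tfrac12N_0\leqslant J\leqslant N_0\leqslant\Gamma^F ,
\end{equation}
which contains the left inequality in (\ref{sharp}).

For the right inequality we use a variational form of $I$, dual to the welding
identity of Viklund and Wang \cite{VW}. Let $\psi$ be a real function on the
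trajectory, smooth in $\varphi$. Extend it harmonically to the upper half-plane
as a function of $u$, and to the lower half-plane as a function of $v$. By
Douglas' formula, the sum of the two Dirichlet integrals, divided by $\pi$, is
\begin{equation}\label{dir}
{\cal D}(\psi,\psi)=\frac1{\pi^2}\iint_{u>u'}
\bigl(\psi(u)-\psi(u')\bigr)^2(a+b)\,du\,du' .
\end{equation}

Write $\ln w_\pm'=l_\pm+i\vartheta_\pm$. The derivative of (\ref{weld}) shows
that $l_+(u)-l_-(f(u))=2\eta$. It also shows that, with a suitable choice of the
branches, $\vartheta_+$ and $\vartheta_-$ have a common boundary value
$\vartheta$ on the trajectory. By (\ref{loewner}),
$I={\cal D}(\vartheta,\vartheta)$. Green's formula and the Cauchy--Riemann
equations give
\begin{equation}\label{green}
\pi{\cal D}(\psi,\vartheta)=-\int\psi\,dl_++\int\psi\,dl_-=-2\int\psi\,d\eta .
\end{equation}
By the Schwarz inequality for the form ${\cal D}$,
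\begin{equation}\label{var}
I=\sup_\psi\frac{4\left(\int\psi\,d\eta\right)^2}{\pi^2\,{\cal D}(\psi,\psi)},
\end{equation}
and for $I>0$ the supremum is attained at $\psi=\vartheta$.

The numerator in (\ref{var}) can also be written as a double integral. The
function $\Lambda=\ln[(f(u)-f(u'))/(u-u')]$ is smooth in $\varphi,\varphi'$, and
$\partial_u\partial_{u'}\Lambda=b-a$. The derivative $\partial_u\Lambda$ equals
$\eta'(u)$ at $u'=u$ and vanishes at $u'=\pm\infty$. Hence
$$
\int_{-\infty}^u(b-a)\,du'=\eta'(u),\qquad
\int_u^{\infty}(b-a)\,du'=-\eta'(u).
$$
Using the symmetry of $b-a$ in $u,u'$, we obtain
\begin{equation}\label{flow}
2\int\psi\,d\eta=\iint_{u>u'}\bigl(\psi(u)-\psi(u')\bigr)(b-a)\,du\,du' .
\end{equation}
The Schwarz inequality with the weight $a+b$ now gives
$$
4\Bigl(\int\psi\,d\eta\Bigr)^2\leqslant\pi^2{\cal D}(\psi,\psi)
\iint_{u>u'}\frac{(a-b)^2}{a+b}\,du\,du'=\pi^2{\cal D}(\psi,\psi)\cdot8\pi^2J .
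$$
This step is Thomson's principle for a network with the conductances $a+b$ and
the trial current $b-a$. By (\ref{var}) we have $I\leqslant8\pi^2J$, and by
(\ref{known})
\begin{equation}\label{upperJ}
\Gamma^F\leqslant\frac{\pi^2}3J .
\end{equation}
This completes the proof of (\ref{sharp}).

\section{The amplitudes for a sudden change of velocity}

The lower constants in (\ref{amp}) and (\ref{sharp}) are approached by weak
motions. Take $f(u)=u+\nu\xi(u)$, where $\xi\not\equiv0$ is smooth with compact
support, and let $\nu\to0$. Then $N_0\to0$, and
$N_0\leqslant\Gamma^F\leqslant N_0/(1-N_0)$ gives $\Gamma^F/N_0\to1$. Also
$\chi\to0$ uniformly, so $J/N_0\to1$.

To test the upper constants, consider a trajectory whose rapidity changes
quickly by $\theta>0$ and returns to zero only after a very long time. Fix a
smooth nondecreasing function $c(y)$, equal to 0 for $y\leqslant0$ and to 1 for
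$y\geqslant y_0$, with $\theta c'\leqslant\frac12$. For $L>2y_0$ put
$c_L(y)=c(y)c(L-y)$ and
\begin{equation}\label{kink}
u=\sigma e^y,\qquad v=\sigma e^{\,y+\sigma\theta c_L(y)},\qquad\sigma=\pm1 .
\end{equation}
This trajectory is smooth, and $v=u$ for $|u|\leqslant1$ and for
$|u|\geqslant e^L$. On the plateau $y_0<y<L-y_0$ its rapidity is
$\sigma\theta/2$. We let $L\to\infty$ at fixed $\theta$.

We shall need the trial function
\begin{equation}\label{trial}
\psi=\int_y^\infty c_L(y')\,dy'-\tfrac12\sigma\theta c_L(y)
\end{equation}
and the formula
\begin{equation}\label{N1}
N_1+N_0=\frac1{4\pi^2}\iint\frac{d\tau\,d\tau'}{s^2}
\bigl[\cosh(\eta(\tau)-\eta(\tau'))-1\bigr].
\end{equation}
The latter is the sum of Eq.~(26) of \cite{R03} and its scalar analogue, for
zero mass of the quanta. Note that $d\tau\,d\tau'/s^2=\sqrt{ab}\,du\,du'$.

In the variables $y,y'$, with $t=y-y'$, the density $a$ becomes
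\begin{equation}\label{logkern}
\frac1{4\sinh^2(t/2)}\quad(\sigma=\sigma'),\qquad\quad
\rho(t)=\frac1{4\cosh^2(t/2)}\quad(\sigma=-\sigma').
\end{equation}
The density $b$ has the same form in the variables $\ln|v|$, $\ln|v'|$. On the
plateau $b=a$ for $\sigma=\sigma'$, and $b$ becomes $\rho(t+2\theta)$ for
$\sigma=1$, $\sigma'=-1$.

Each of the integrands in (\ref{NJ}), (\ref{dir}) and (\ref{N1}) has three
properties in these variables. First, it is bounded by
${\rm const}\cdot e^{-|t|/2}$, uniformly in $L$. Indeed, $\eta$ is bounded,
$\psi$ has a bounded slope, and the derivatives of $c_L$ are bounded, so the
poles at $t=0$ cancel uniformly. Second, it vanishes when $y,y'\leqslant0$ and
when $y,y'\geqslant L$. Third, on the plateau it depends only on $t$, $\sigma$,
$\sigma'$. Consequently each integral equals $L$ times the integral of its
plateau expression over $t$, summed over $\sigma,\sigma'$, plus $O(1)$.

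The required integrals are
$$
\int\rho\,dt=1,\qquad\int t^2\rho\,dt=\frac{\pi^2}3,\qquad
\int\frac{t^2\,dt}{4\sinh^2(t/2)}=\frac{2\pi^2}3,
$$
$$
\int\sqrt{\rho(t)\rho(t+2\theta)}\,dt=\frac\theta{\sinh\theta}.
$$
They give the usual soft-quanta expressions
\begin{equation}\label{soft}
N_0=\frac L{2\pi^2}\left(1-\frac\theta{\sinh\theta}\right)+O(1),\qquad
N_1=\frac L{2\pi^2}\,(\theta\coth\theta-1)+O(1).
\end{equation}
On the plateau only the terms with $\sigma=-\sigma'$ contribute to $J$. Since
$(a-b)^2/(a+b)\leqslant a+b$, we get
\begin{equation}\label{Jkink}
J\leqslant\frac L{4\pi^2}+O(1).
\end{equation}

On the plateau the difference of the values of $\psi$ is $-t$ for
$\sigma=\sigma'$, and $-(t+\theta)$ for $\sigma=1$, $\sigma'=-1$. The densities
$a$ and $b$ contribute equally, and
$$
{\cal D}(\psi,\psi)=\frac L{\pi^2}\left[\frac{4\pi^2}3+
2\Bigl(\frac{\pi^2}3+\theta^2\Bigr)\right]+O(1)
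=\frac{2L}{\pi^2}(\pi^2+\theta^2)+O(1).
$$
The rapidity increases by $\theta$ in the region $y<y_0$, where $\psi=L+O(1)$.
It changes elsewhere only for $y>L-y_0$, where $\psi=O(1)$. Its total variation
does not depend on $L$. Hence $\int\psi\,d\eta=\theta L+O(1)$, and (\ref{var})
and (\ref{known}) give
\begin{equation}\label{Gkink}
\Gamma^F\geqslant\frac L{12}\,\frac{\theta^2}{\pi^2+\theta^2}+O(1).
\end{equation}

Now let first $L\to\infty$ and then $\theta\to\infty$. From
(\ref{soft})--(\ref{Gkink}) and the upper bounds already proved,
\begin{equation}\label{sups}
\sup\frac{\Gamma^F}J=\frac{\pi^2}3,\qquad
\frac{\pi^2}6\leqslant\sup\frac{\Gamma^F}{N_0}\leqslant\frac{\pi^2}4 ,
\end{equation}
where the suprema are taken over the trajectories with $N_0>0$. For the electric
charge, (\ref{amp}) and (\ref{soft}) give
\begin{equation}\label{photon}
\liminf_{L\to\infty}\frac{\im W^1}{\im W^B}\geqslant
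\frac2{\pi^2}\,\frac{\theta\coth\theta-1}{1-\theta/\sinh\theta},
\end{equation}
and the right side grows without bound as $\theta\to\infty$.

\section{Conclusion}

The two halves of the mirror-charge symmetry behave differently when the
interference of pairs is taken into account. The correspondence between the
Fermi mirror and the scalar charge survives up to a universal factor. The
exponents of their vacuum persistence probabilities differ at most by $\pi^2/4$,
and the variances of their numbers of quanta at most by 3. The correspondence
between the Bose mirror and the electric charge remains exact for the spectra,
but by (\ref{photon}) no fixed factor relates their exponents. The Bose mirror
follows the scalar charge instead:
\begin{equation}\label{bose}
2N_0\leqslant\Gamma^B\leqslant\min\Bigl(N_1,\ \frac{\pi^2}2N_0\Bigr).
\end{equation}
Since $1+N_1\leqslant e^{\Gamma^B}$, we also obtain a statement about charges
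alone. In admissible rectilinear motion
$2N_0\leqslant N_1\leqslant e^{\pi^2N_0/2}-1$.

The value $e^2=1$ of \cite{R03} is fixed by the spectra and is not affected. But
no single value of $e^2$ makes the exact amplitudes equal in modulus. The scalar
charge which reproduces $\im W^F$ on a given trajectory has $e^2=\Gamma^F/N_0$.
This number always lies between 1 and $\pi^2/4$, and it really depends on the
trajectory.

In the language of conformal welding, with $a$ and $b$ given by (\ref{ab}), the
results read
\begin{equation}\label{weld1}
\frac3{\pi^2}\iint(\sqrt a-\sqrt b)^2\,du\,du'\leqslant I\leqslant
\frac34\iint(\sqrt a-\sqrt b)^2\,du\,du',
\end{equation}
\begin{equation}\label{weld2}
\frac3{2\pi^2}\iint\frac{(a-b)^2}{a+b}\,du\,du'\leqslant I\leqslant
\frac12\iint\frac{(a-b)^2}{a+b}\,du\,du'.
\end{equation}
The lower bounds are immediate from the determinant formula of \cite{MW}; the
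upper bounds are new. The integrals are M\"obius invariant and do not require
the solution of the welding problem. In contrast to \cite{MY,MW}, the constants
do not involve the quasiconformal distortion, and in (\ref{weld2}) both of them
are optimal.

Two questions remain open. We have located the best constant in (\ref{amp}) only
in the interval $[\pi^2/6,\,\pi^2/4]$. Also, all the results concern the modulus
of the vacuum-vacuum amplitude, and we make no claim about ${\rm Re}\,W$.

\section{Appendix}

To prove (\ref{pfsum}), consider the antisymmetric matrix
$\left(\begin{smallmatrix}zA&1\\-1&-zC\end{smallmatrix}\right)$. Its determinant
is $\det(1-z^2AC)$. In the expansion of its Pfaffian, collect the terms which
take from the unit block exactly the indices outside $S$. Up to a common sign,
this gives $\sum_S\epsilon_Sz^{|S|}\Pf A_S\Pf C_S$, where the signs $\epsilon_S$
depend only on $S$ and $\epsilon_\emptyset=1$. For $C=A$ this sum must equal
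$\det(1+zA)=\sum_Sz^{|S|}(\Pf A_S)^2$. The polynomials $(\Pf A_S)^2$ for
different even sets $S$ are linearly independent. Hence all $\epsilon_S=1$.

To prove (\ref{haf}), take the factors $g_i$ out of the determinant, and group
the permutations according to the partition of $S$ into the supports of their
cycles. The sign of a permutation depends only on this partition, so the sum
factorizes over its blocks. A block of one point gives zero, and a block $(ij)$
gives $(\xi_i-\xi_j)^{-2}$. In a block of three or more points, single out one
point $\xi_0$ and fix a cyclic order of the others. Inserting $\xi_0$ between
the neighbours $i$ and $j$ multiplies the product along the cycle by
$$
\frac{\xi_i-\xi_j}{(\xi_i-\xi_0)(\xi_0-\xi_j)}=
\frac1{\xi_i-\xi_0}-\frac1{\xi_j-\xi_0}.
$$
The sum of these factors around the cycle is zero. Only the partitions into
pairs remain, and this is (\ref{haf}).

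Finally, let the trajectory be admissible. An increasing affine change of $v$
alters none of $N_0$, $J$, $I$, $\lambda_j$, so we may assume that $f$ fixes
$0$, $1$ and $\infty$. The Weil--Petersson maps normalized in this way form a
topological group, in which the smooth maps are dense and on which $I$ is
continuous \cite{TT}. Its topology is that of the $H^{1/2}$ norm of $\ln\Phi'$
\cite{Shen}. Choose smooth $\Phi_m\to\Phi$. Passing to a subsequence, we may
assume that $\Phi_m\to\Phi$ uniformly and $\Phi_m'\to\Phi'$ almost everywhere.

The operator $H_v$ is the conjugate of $H_u$ by the unitary operator
$\psi\mapsto\sqrt{\Phi'}\,\psi\circ\Phi$. Therefore $K_m-K$ is unitarily
equivalent to the operator $K$ of the map $\Phi_m\circ\Phi^{-1}$. Using
$N_0\leqslant\Gamma^F=I/24$, we get for the Hilbert--Schmidt norm
$$
\|K_m-K\|_2^2=8N_0(\Phi_m\circ\Phi^{-1})\leqslant
\tfrac13\,I(\Phi_m\circ\Phi^{-1})\to0 .
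$$
Thus $K_m^2\to K^2$ in the trace norm. It follows that $N_0$,
$\sum\lambda_j^2$ and $\prod(1-\varepsilon\lambda_j)$ converge. The kernels
$k_m$ converge in $L^2$, and they converge almost everywhere to $h_v-h_u$, so
(\ref{N0}) remains true. The integrands of $J$ converge almost everywhere and
are dominated by the sequence $k_m^2/8\pi^2$, which converges in $L^1$. Hence
$J$ converges too, and the inequalities (\ref{main}), (\ref{amp}), (\ref{sharp})
and (\ref{fano}) hold for every admissible trajectory.

\end{document}
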